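\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cInd}{c-Ind}

\theoremstyle{plain}
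\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Endoscopic lifting of simple supercuspidal representations]{Endoscopic lifting of simple supercuspidal representations: wild base change and exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the twisted endoscopic character relation for simple supercuspidal representations of split simply connected $p$-adic groups.
We treat base change along every cyclic extension whose ramification index is a power of $p$, and lifts attached to diagram automorphisms, including those from $F_4$ to $E_6$ and from $G_2$ to $D_4$.
The prime $p$ is arbitrary, except that types $B$, $C$, $D$ are excluded when $p=2$.
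The proof does not use the local Langlands correspondence for any group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine endoscopic lifts of simple supercuspidal representations by an argument which applies to classical and exceptional groups alike.

We begin with the setting.
Let $F$ be a $p$-adic field, $\bfG$ a quasi-split group over $F$, and $\theta$ an automorphism preserving a pinning.
The fixed points of $\theta$ in the dual group define an endoscopic group $\bfH$, and there is a norm map $\N$ from twisted conjugacy classes in $\bfG(F)$ to stable conjugacy classes in $\bfH(F)$.
Functoriality predicts that if $S\Theta$ is the stable character of an $L$-packet of $\bfH$, then $S\Theta\circ\N$ is a combination of the twisted characters of the lifted packet.
This is the \emph{endoscopic character relation}.
For $\bfG=\Res_{E/F}\bfH$ it is Shintani's identity for cyclic base change.

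Oi \cite{Oi1} determined the lifts of the simple supercuspidal representations of unramified unitary groups.
He evaluated both sides of the relation at \emph{affine generic} elements, where the values are Kloosterman sums.
The other classical groups are treated in \cite{Oi2,HO,AHKO}.
In all these works the existence of the lift, together with the relation at every element, is an input provided by the classification of Arthur and Mok.
No such input is available for general groups.
We show that the values at affine generic elements are enough to \emph{prove} the relation at every element.

Let $\bfH$ be split, simply connected and almost simple, of rank $r$.
We assume throughout:
\begin{equation}\label{eq:star}
\text{if $p=2$, then $\bfH$ is of type $A$ or of exceptional type.}\tag{$*$}
\end{equation}
A \emph{datum} for $\bfH$ is a pair $(\bfG,\theta)$ of one of the following kinds.
\begin{enumerate}
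\item[(A)] $\bfG=\Res_{E/F}\bfH$, where $E/F$ is cyclic, its ramification index $d\ge1$ is a power of $p$, and $\theta$ generates $\Gal(E/F)$.
\item[(B)] $\bfG$ is unramified and simply connected, $\theta$ is a pinned automorphism of order $d$, Frobenius acts on the Dynkin diagram by a power of $\theta$, and the types are as follows.
\[
\begin{array}{c|cccc}
\bfG & A_{2r-1} & D_{r+1} & E_6 & D_4\\
d & 2&2&2&3\\
\bfH & B_r & C_r & F_4 & G_2
\end{array}
\]
\end{enumerate}
For $u$ in the multiplicative group of the residue field, Section \ref{sec:ssc} defines an average $\Theta^{\bfH}_u$ of simple supercuspidal characters of $\bfH(F)$, and an average $\Theta^{\bfG}_u$ of twisted simple supercuspidal characters of $\bfG(F)$.
The function $\Theta^{\bfH}_u$ is the restriction of the character of a simple supercuspidal $L$-packet to the topologically unipotent elements, and it determines that character once the central character is given.

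\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]\label{thm:intro}
The function $\Theta_u^{\bfH}$ is stable, and for every datum we have
\[
\Theta^{\bfG}_u(\delta)=\Theta_u^{\bfH}(\N\delta)
\]
at every strongly regular $\delta\in\bfG(F)$.
In particular:
\begin{enumerate}
\item If $E/F$ is cyclic and totally wildly ramified, then a simple supercuspidal $L$-packet of $\bfH(F)$ has an explicit simple supercuspidal base change to $\bfH(E)$, and Shintani's identity holds.
\item For every $p$, a simple supercuspidal representation $\pi$ of $F_4(F)$, resp.\ $G_2(F)$, lifts to an explicit simple supercuspidal representation $\Pi$ of $E_6(F)$, resp.\ $\mathrm{Spin}_8(F)$, with $\Theta_{\Pi,\theta}=\Theta_\pi\circ\N$.
\end{enumerate}
\end{thm}

The proof runs as follows.
By the theory of transfer, $\Theta:=\Theta_u^{\bfH}\circ\N$ is a complex combination of twisted characters, of elliptic norm one.
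It is therefore enough to show that $\lan\Theta,\Theta_u^{\bfG}\ran=1$.
This inner product is an integral over the pro-unipotent radical $I^+$ of an Iwahori subgroup.
We know $\Theta$ on the affine generic part of $I^+$, but not on the rest.

The main step removes the unknown part.
The powers of a twisted Coxeter element of the \emph{affine} Weyl group are unbounded, so $\Theta$ vanishes on the positive powers of the corresponding element of the Hecke algebra of $I^+$.
Hence it also vanishes on the inverse of that element.
The inverse is an alternating sum of Coxeter elements of \emph{finite} Weyl groups, and Steinberg's cross-section converts each of them into a value at a regular unipotent element.
The resulting linear relation (Proposition \ref{prop:relation}) expresses the non-generic part of the integral in terms of the generic part.
For bad $p$ the cross-section meets only one of several rational classes of regular unipotent elements.
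We reach the others by Shintani descent, which for wild base change means varying $E$ through its unramified twists.
The same relation also gives the stability that we need at the start.

We next comment on earlier work.
Cyclic base change for $\GL_n$ is due to Arthur and Clozel \cite{AC}.
The packets considered here were constructed by Gross and Reeder \cite{GR} and studied by Kaletha \cite{Kal}.
Stability and standard endoscopy are known for large $p$; see \cite{FKS}.
For recent work on lifts from classical groups see \cite{Oi3,Tam}.
Methods based on tame descent do not apply when $p$ divides the order of $\theta$, as it does for wild base change, for $E_6$ with $p=2$, and for triality with $p=3$.
As far as we know, Theorem \ref{thm:intro} is the first character identity for exceptional groups in these cases.
The choice of affine generic elements comes from \cite{Oi1}.
Our use of Shintani descent is that of Kottwitz \cite{Kot1}, and Lemma \ref{lem:lambda} contains a twisted affine case of a theorem of Speyer \cite{Spe}.
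We do not treat non-split $\bfH$ (in particular the unitary groups of \cite{Oi1}), other isogeny types, or the dyadic cases excluded by \eqref{eq:star}.

Section \ref{sec:ssc} fixes the parametrization.
Section \ref{sec:char} proves the linear relation.
Section \ref{sec:endo} computes norms and recalls the results on transfer.
Section \ref{sec:main} contains the proofs of stability and of the main theorem.

\medbreak
\noindent{\bfseries Notation.}
\begin{description}
\item[fields] $F$ is a finite extension of $\Q_p$, with integers $\mcO$, maximal ideal $\mfp=(\varpi)$, residue field $k$ of order $q$, and absolute Galois group $\Gamma$. A breve denotes the completed maximal unramified extension.
\item[characters] $\psi$ is a nontrivial additive character of $k$. Characters of $k^\times$, including the trivial one, are extended by zero to $k$.
\item[groups] We put $G=\bfG(F)$ and $H=\bfH(F)$. We identify $\delta\in G$ with $\delta\theta\in G\rtimes\lan\theta\ran$, so that twisted conjugacy becomes conjugacy. A \emph{virtual character} is a finite complex combination of irreducible (twisted) characters. For a locally integrable $\Theta$ we write $\Theta(f)=\int\Theta f$.
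\end{description}

\section{Simple supercuspidal representations}\label{sec:ssc}

\subsection{The groups and the norm map}
We describe both kinds of data in one way.
In case (A) let $\mcG$ be the Chevalley group of $\bfH$ and $L=\breve E$.
In case (B) let $\mcG$ be the Chevalley group of $\bfG$ and $L=\breve F$.
Let $\mcT\mcU$ be the standard Borel subgroup of $\mcG$.

The lattice $\Lambda=\Z^2$ acts on $\mcG(L)$, and it has a basis $(\varphi,\theta)$ such that $G=\mcG(L)^\varphi$ and $\theta$ acts as the given automorphism.
In case (A), $\varphi$ acts as the Frobenius of $L/E$, and $\theta$ acts as an extension to $L$ of the given generator, of integral degree.
There is a second basis $(\Phi,\tau)$, with $\Phi$ of degree one and $\tau$ of degree zero.
In case (A), $\tau$ acts as a generator of $\Gal(L/\breve F)$.
In case (B), $\tau=\theta$ and $\Phi$ is the Frobenius of the split form.

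We call the datum \emph{basic} if we can take $(\varphi,\theta)=(\Phi,\tau)$, that is, if $E/F$ is totally ramified or $\bfG$ is split.
The case $E=F$ is the \emph{trivial datum} $(\bfH,1)$.
We let $d_0$ be the order of $\tau$ on $\mcT(\bar k)$, so $d_0=1$ in case (A) and $d_0=d$ in case (B).

Let $\mfC\cong\mathbb{A}^r_\Z$ be the spectrum of the representation ring of $\bfH$, and $\ch\colon\bfH\to\mfC$ the natural map.
By Steinberg's section \cite{St}, stable class functions on $H$ are functions on $\mfC(F)$.
In case (A) we put
\[
\N\delta=\ch\bigl(\delta\,\theta(\delta)\cdots\theta^{[E:F]-1}(\delta)\bigr).
\]
In case (B), the maximal torus of $\bfH$ is the torus of coinvariants $\mcT_\tau$, and its Weyl group is $W^\tau$.
The traces of $g\tau$ on the modules whose highest weights are the $\tau$-orbit sums of fundamental weights define $\ch_\tau\colon\mcG\tau\to\mfC$, and we put $\N\delta=\ch_\tau(\delta\tau)$.
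In both cases $\N$ is the norm of \cite[Section 3]{KS}.
We call $\delta$ \emph{topologically unipotent} if $\N\delta\in\mfC(\mcO)$ and $\N\delta\equiv\ch(1)\bmod\mfp$.

\subsection{Parametrization}
Let $\breve I\supset\breve I^+$ be the standard Iwahori subgroup of $\mcG(L)$ and its pro-unipotent radical, and let $I\supset I^+$ be their $\varphi$-fixed points.
We choose root vectors for the simple affine roots which are permuted by $\tau$.
For the root that is not a finite root we use a uniformizer $\varpi_L$.
In case (B) it is $\varpi$.
In case (A) we require $\varpi_L^d/\varpi\equiv1\bmod\varpi_L$; since $d$ is a power of $p$, $\Lambda$ fixes $\varpi_L$ modulo $\varpi_L^2$.

Let $\Delta=\{0,\dots,r\}$ index the $\tau$-orbits of simple affine roots, where $1,\dots,r$ index the finite ones.
Each orbit consists of orthogonal roots.
Let $\alpha_i$ be a member of the $i$-th orbit (we use the same letter for its gradient), $s_i$ its reflection, and $n_i$ the sum of the marks over the orbit.
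Then $n_0=1$, and the $n_i$ are, up to order, the marks of $\bfH$.
In case (B) they are $(1,1,2,\dots,2)$ for the classical types, $(1,2,3,4,2)$ for $E_6$, and $(1,2,3)$ for $D_4$.
We put
\[
\ell(x)=\prod_{i\in\Delta}x_i^{n_i},\qquad
\Kl_v=\sum_{x\in(k^\times)^\Delta,\ \ell(x)=v}\psi(x_0+\dots+x_r).
\]

Let $\xi_i\colon\breve I^+\to\bar k$ be the sum of the simple affine components over the $i$-th orbit.
For $g\in I^+$ we put $\xi_i^\natural(g)=(\Tr_{k_E/k}\xi_i(g))^d$ in case (A), and $\xi^\natural_i(g)=\xi_i(g)$ in case (B).
For $a\in(k^\times)^\Delta$, the character
\[
\psi_a(g)=\psi\Bigl(\sum_i a_i\xi_i^\natural(g)\Bigr)
\]
of $I^+$ is affine generic and $\theta$-invariant.
Hence $\theta$ acts naturally on $\pi_a=\cInd_{I^+}^G\psi_a$.

We recall from \cite[Section 9]{GR} and \cite[Section 2]{RY} that only elements of $I$ intertwine two affine generic characters.
Moreover $\pi_a=\bigoplus_\omega\pi_{a,\omega}$, where $\omega$ runs over the characters of the prime-to-$p$ part $Z'_G$ of the center of $G$, and each $\pi_{a,\omega}$ is irreducible supercuspidal.
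For $u\in k^\times$ we define
\[
\Theta_u^{\bfG}=(q-1)^{-r}\sum_{\ell(a)=u}\Theta_{\pi_a,\theta},\qquad
f_u=\frac{(q-1)^{-r}}{\vol(I^+)}\sum_{\ell(a)=u}\psi_a\cdot 1_{I^+}.
\]
Each sum has $(q-1)^r$ terms.

For the trivial datum we obtain $\Theta_u^{\bfH}$.
The $L$-packet $\Pi^{\bfH}_{u,\omega}$ consists of the $|Z'_H|$ classes of $\pi_{a,\omega}$ with $\ell(a)=u$.
Its character $S\Theta_{u,\omega}$ satisfies
\begin{equation}\label{eq:packet}
S\Theta_{u,\omega}(z\gamma)=\omega(z)\Theta_u^{\bfH}(\gamma)
\qquad(z\in Z'_H,\ \gamma\text{ topologically unipotent}),
\end{equation}
and it vanishes at all other elements.

\section{Characters of simple supercuspidal representations}\label{sec:char}

\subsection{The character formula}
Let $\lan\ ,\ \ran$ be the elliptic inner product on class functions on $G\theta$, where compact centralizers have volume one.

\begin{lem}\label{lem:char}
\begin{enumerate}
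\item $\Theta^{\bfG}_u$ is supported on topologically unipotent elements.
On the elliptic set it is the orbital integral of $f_u$.
\item For a virtual character $\Theta$ we have $\lan\Theta,\Theta_u^{\bfG}\ran=\Theta(\bar f_u)$.
Moreover $\lan\Theta_u^{\bfG},\Theta_u^{\bfG}\ran=1$.
\item Let $\gamma\in I_H^+$ be regular with $\ell(\xi(\gamma))\neq0$.
Then $\{y\in H\mid y\gamma y^{-1}\in I_H^+\}=I_H$, and $\Theta_u^{\bfH}(\gamma)=\Kl_{u\ell(\xi(\gamma))}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the twisted character formula for compact induction \cite[Partie I, 6.2.1]{HeLe}.
The function $f_u$ is a supercusp form, so its non-elliptic orbital integrals vanish.
The first half of (2) now follows from Weyl's integration formula.

The $\psi_{a'}$-isotypic part of $\pi_a$ has a basis indexed by the $t\in I/I^+$ carrying $\psi_a$ to $\psi_{a'}$, and $\theta$ permutes this basis.
The group $(I/I^+)^\theta=\mcT^\tau(k)$ has order $(q-1)^r$ and preserves $\ell(a)$.
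Thus $\Theta^{\bfG}_u(\bar f_u)=(q-1)^{-2r}(q-1)^r(q-1)^r=1$.

The first half of (3) is \cite[Lemma 2.5]{Oi2}.
It gives $\Theta_u^{\bfH}(\gamma)=\sum_{\ell(a)=u}\psi_a(\gamma)$.
\end{proof}

\subsection{Regular elements in reductive quotients}
In the rest of this section the datum is basic.
For $J\subsetneq\Delta$, let $P_J\supset I$ be the parahoric subgroup attached to the orbits in $J$.
Let $M_J$ be its reductive quotient, with Borel subgroup $\mcT U_J$.
Then $\theta$ acts on $M_J$ by a pinned automorphism, which is trivial in case (A).
Let $y_i(x)$ be the root element for $-\alpha_i$, and put $y_J(x)=\prod_{i\in J}y_i(x_i)$ and $c_J=\prod_{i\in J}s_i$, both in increasing order.

We call an element of $M_J\theta$ \emph{$\theta$-unipotent} if it is conjugate over $\bar k$ to an element of $U_J\theta$.
An element of $U_J\theta$ is \emph{regular} if its coordinates $\xi_i$ $(i\in J)$ are all nonzero.
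Regular elements form a single orbit under $\mcT^\theta U_J$, and each normalizes only one Borel subgroup (\cite[Section 3]{St}, \cite[II.10.2]{Spa}).
In particular, two of them with the same coordinates are $U_J$-conjugate over $\bar k$.

The next lemma is a form of Steinberg's theorem on cross-sections; see also \cite{Spr2}.

\begin{lem}\label{lem:slice}
Every $\theta$-unipotent element of $U_J\mcT c_JU_J\theta$ is uniquely of the form $v\,t\,y_J(x)\theta\,v^{-1}$, with $v\in U_J$, $t\in(1-\theta)\mcT$ and $x\in\mathbb{G}_{\mathrm m}^J$.
Moreover, $\ch$ and $\ch_\tau$ are smooth over $\Z$ at the regular elements of $\mcU$ and $\mcU\tau$.
\end{lem}

\begin{proof}
Suppose first that $M_J$ is semisimple and simply connected, and fix a lift $\dot c=\prod\dot s_i$ of $c_J$.
By \cite[Section 3]{HL}, $U_J$ acts freely on $U_J\dot cU_J\theta$, with cross-section $\{\prod_i x_{\alpha_i}(b_i)\dot s_i\cdot\theta\}$.

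Consider the trace of such an element on a module with $\theta$-fixed highest weight.
The $\alpha_i$ are independent in the coinvariants.
Hence only $\theta$-fixed dominant weights $\mu$ contribute, each by a multiple of $\prod b_i^{\lan\mu,\alpha_i^\vee\ran}$.
The twisted fundamental characters are therefore triangular in the $b_i$, with unit leading coefficients, and they are coordinates on the cross-section.
This argument works in every characteristic, and it proves the smoothness.

It also shows that $U_J\dot cU_J\theta$ contains at most one orbit of $\theta$-unipotent elements.
Since $\mcT=(1-\theta)\mcT\cdot\prod_{i\in J}\alpha_i^\vee(\mathbb{G}_{\mathrm m})$, the elements $t\,y_J(x)\theta$ account for all these orbits, for all lifts of $c_J$.

In general, a $\theta$-unipotent element is $\mcT$-conjugate to the image of one in the simply connected cover of the derived group.
This gives existence.
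Uniqueness holds because $t\,y_J(x)\theta$ normalizes only the opposite Borel subgroup.
\end{proof}

\begin{lem}\label{lem:pi0}
Let $x\in U_J\theta$ be regular.
Exclude the case where the datum is of kind {\rm(B)}, $p=d$, and $J=\Delta\smallsetminus\{0\}$.
Then $\pi_0(Z_{U_J}(x))$ is generated by $x^{d_0}$.
\end{lem}

\begin{proof}
For a regular unipotent element of an almost simple group, this component group is trivial if $p$ is good, and is generated by the element itself if $p$ is bad \cite{Spr1,Lou}.
A proper subdiagram of an affine diagram of exceptional type has at most one component not of type $A$.
So by \eqref{eq:star}, $p$ is bad for at most one factor of $M_J$.
This settles case (A).

In case (B) with $p\nmid d$, we may take $x=v\theta$ with $v$ regular in $U_J^\theta$.
Then $Z_{U_J}(x)=Z_{U_J^\theta}(v)$ is the centralizer just discussed, for the group $M_J^\theta$.
Again $p$ is bad for at most one factor, and $v^d$ generates the component group, which is a $p$-group.

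Now let $p=d$, so that $\bfG$ is of type $E_6$ or $D_4$.
Factors of type $A$ which are fixed pointwise or permuted by $\theta$ contribute nothing.
This leaves at most one factor, which occurs only for $E_6$ and has an outer action of type $D_3$, $D_4$, $D_5$ or $A_5$.
In type $D_m$, the element $x\in\mathrm{O}_{2m}$ has one Jordan block, and its centralizer in $\mathrm{SO}_{2m}$ is connected \cite[I.2.9]{Spa}.

In type $A_5$, the element $x$ corresponds to a bilinear form $b$ on $V_5\perp V_1$, on which $s=x^2$ has Jordan type $(5,1)$ (\cite[I.2]{Spa}, \cite{LLS}).
The centralizer is the isometry group of $b$.
It is unipotent of dimension $3$, and it acts on the affine line $\{v\mid sv=v,\ b(v,v)=1\}$.
The stabilizer of the point in $V_1$ is
\[
\{f\in\bar k[s]/(s-1)^5\mid f(s)f(s^{-1})=1\}.
\]
Write $f=1+\sum_{j=1}^4a_j(s-1)^j$.
The equation says that $a_1^2=a_1$, and it determines $a_3$.
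So the stabilizer has dimension $2$ and two components, represented by $1$ and $s$.
The action on the line is therefore transitive, and $s$ generates the component group.
\end{proof}

\subsection{The affine Coxeter element}
Put $c=s_0s_1\cdots s_r$.

\begin{lem}\label{lem:lambda}
There exists $\lambda\in X^*(\mcT)$ such that the weights $\lambda_i=\lambda-\sum_{j<i}n_j\alpha_j$ satisfy
\[
\lan\lambda_i,\alpha_i^\vee\ran=n_i\quad(i\in\Delta),\qquad\lambda_{r+1}=\lambda\circ\theta^{-1}.
\]
For every $n\geq0$, the length of $(c\theta)^n$ is $n(r+1)$.
\end{lem}

\begin{proof}
The sum $\sum n_i\alpha_i$ vanishes in the coinvariants, so some $\lambda$ satisfies the second condition.
By adding $\theta$-fixed weights we arrange the first condition for $i\geq1$.
For an invariant norm we have
\[
|\lambda_{i+1}|^2-|\lambda_i|^2=n_i|\alpha_i|^2\bigl(n_i-\lan\lambda_i,\alpha_i^\vee\ran\bigr).
\]
Since $|\lambda_{r+1}|=|\lambda|$, the first condition also holds for $i=0$.

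Thus $\lambda_{i+1}=\lambda_i\circ s_i$, and the linear part of $c\theta$ fixes $\lambda$.
The affine roots attached to the word $(c\theta)^n$ are $(c\theta)^js_0\cdots s_{i-1}\alpha_i$.
All their coroots pair positively with $\lambda$.
So no two of them are opposite, and the word is reduced.
\end{proof}

Let $\bfe$ be the idempotent of $I^+$.
In the Hecke algebra of $I^+$ in $G\rtimes\lan\theta\ran$ we put
\[
Y_i(x)=\bfe\,y_i(x)\,\bfe\quad(x\in k^\times),\qquad S_i=\sum_{x\in k^\times}\alpha_i^\vee(x)\bfe .
\]
A calculation in $\mathrm{SL}_2(k)$ shows that $Y_i(1)$ is supported on a lift of $s_i$, and that
\[
Y_i(x)=Y_i(1)\alpha_i^\vee(x),\qquad qY_i(1)Y_i(-1)=\bfe+\sum_{x\ne0}Y_i(x).
\]
Hence $Z_i:=qY_i(1)-S_i$ is the inverse of $Y_i(-1)$.
We put $Z=Z_0Z_1\cdots Z_r\theta$.

\begin{lem}\label{lem:inverse}
Let $m\geq2$ be a multiple of $d$.
Suppose that a virtual character $\Theta$ vanishes on $I(c\theta)^{-n}I$ for all $n\geq1$ with $n\equiv-1\bmod m$.
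Then $\Theta(tZ)=0$ for every $t\in\mcT(k)$.
This applies in particular if $\Theta$ is supported on topologically unipotent elements.
\end{lem}

\begin{proof}
Put $X=(tZ)^{-1}$.
By Lemma \ref{lem:lambda}, $X^n$ is supported on $I(c\theta)^{-n}I$ for $n\geq1$, and this double coset contains no bounded element.
The operator $X$ is invertible on the finite-dimensional space of $I^+$-fixed vectors of each irreducible representation.
So $j\mapsto\Theta(X^{jm-1})$ is a finite combination of exponentials $j\mapsto\beta^j$ with $\beta\neq0$.
It vanishes for $j\geq1$, hence also for $j=0$.
\end{proof}

Let $\Theta$ be a locally integrable class function on $G\theta$.
Its averages over the cosets of the pro-unipotent radical of $P_J$ define a class function $\Theta_J$ on $M_J(k)\theta$.
Let $\dot w_J$ be the Tits lift of the longest element of the Weyl group of $M_J$, and $i\mapsto i^*$ the opposition involution of $J$.
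For $\xi\in(k^\times)^J$ we put
\[
x_J(\xi)=\dot w_J\,y_J(x)\theta\,\dot w_J^{-1},\qquad\text{where } x_i=-\xi_{i^*}.
\]
This is a regular element of $U_J(k)\theta$ with coordinates $\xi$.
For a character $\chi$ of $k^\times$, let $\mathcal J_\chi$ be the set of proper subsets $J\subsetneq\Delta$ such that $\chi^{n_j}=1$ for all $j\notin J$.

\begin{prop}\label{prop:relation}
Suppose that $\Theta$ is supported on topologically unipotent elements, and that $\Theta(tZ)=0$ for all $t\in\mcT(k)$.
Then, for every $\chi$,
\begin{equation}\label{eq:relation}
\sum_{J\in\mathcal J_\chi}(1-q)^{|\Delta\smallsetminus J|}\sum_{\xi\in(k^\times)^J}\ \prod_{i\in J}\bar\chi^{n_i}(\xi_i)\cdot\Theta_J\bigl(x_J(\xi)\bigr)=0 .
\end{equation}
\end{prop}

\begin{proof}
For a weight $\mu$, put $p_\mu=\sum_{t\in\mcT(k)}\bar\chi(\mu(t))\,t$.
We have $p_{\lambda_i}Y_i(1)=Y_i(1)p_{\lambda_{i+1}}$.
If $\chi^{n_i}\neq1$, then $p_{\lambda_i}S_i=0$.
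If $\chi^{n_i}=1$, then $p_{\lambda_i}S_i=(q-1)p_{\lambda_i}\bfe$ and $p_{\lambda_i}=p_{\lambda_{i+1}}$.

We expand the equality $\Theta(p_\lambda Z)=0$.
The term containing all the $Y_i(1)$ is supported on $Ic\theta I$, where $\Theta$ vanishes.
Writing $Y_J=\prod_{i\in J}Y_i(1)$, we get
\begin{equation}\label{eq:expand}
\sum_{J\in\mathcal J_\chi}(1-q)^{|\Delta\smallsetminus J|}\,q^{|J|}\,\Theta(p_\lambda Y_J\theta)=0.
\end{equation}

Fix $J$, and let $\dot c$ be the lift of $c_J$ which supports $Y_J$.
Then $\Theta(tY_J\theta)$ is the average of $\Theta_J$ over $U_J(k)t\dot cU_J(k)\theta$, a set with $q^{|J|}|U_J(k)|$ elements.
The function $\Theta_J$ is supported on $\theta$-unipotent elements.
Indeed, every element of $M_J\theta$ is conjugate into some $t'U_J\theta$, and its lifts are topologically unipotent only if $t'\in(1-\theta)\mcT$.

We apply Lemma \ref{lem:slice}.
The element $y_J(x)$ lies in $U_Jt(x)\dot cU_J$ for some $t(x)\in\mcT(k)$.
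Since $\lan\lambda_{i+1},\alpha_i^\vee\ran=-n_i$, we have $\chi(\lambda(t(x)))=\prod_{i\in J}\bar\chi^{n_i}(x_i)$.
Therefore
\[
q^{|J|}\Theta(p_\lambda Y_J\theta)=\sum_{t\in((1-\theta)\mcT)(k)}\ \sum_{x\in(k^\times)^J}\bar\chi(\lambda(t))\prod_{i\in J}\chi^{n_i}(x_i)\cdot\Theta_J\bigl(t\,y_J(x)\theta\bigr).
\]
As $\mcT^\theta$ is connected, we can write $t=\sigma\theta(\sigma)^{-1}$ with $\sigma\in\mcT(k)$.
Then $t\,y_J(x)\theta$ is conjugate to $y_J(x')\theta$, where $x'_i=\alpha_i(\theta\sigma)x_i$.
Lemma \ref{lem:lambda} gives $\lambda(t)^{-1}=\prod_{i\in\Delta}\alpha_i(\theta\sigma)^{n_i}$.
So the inner sum is independent of $t$, and equals
\[
\sum_{x\in(k^\times)^J}\ \prod_{i\in J}\chi^{n_i}(x_i)\cdot\Theta_J\bigl(y_J(x)\theta\bigr).
\]

Finally, the sum of all the simple affine roots, weighted by their marks, is fixed by $\dot w_J$.
Comparing coefficients, we see that $n_i+n_{i^*}$ is an integral combination of the $n_j$ with $j\notin J$.
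Hence
\[
\prod_{i\in J}\chi^{n_i}(-\xi_{i^*})=\chi(-1)^{n_0+\dots+n_r}\prod_{i\in J}\bar\chi^{n_i}(\xi_i).
\]
The sign does not depend on $J$, and \eqref{eq:expand} becomes \eqref{eq:relation}.
\end{proof}

\subsection{Multiplicities of simple supercuspidal representations}
We say that $\Theta$ is \emph{balanced} if \eqref{eq:relation} holds for every $\chi$ after $\Theta_J(x_J(\xi))$ is replaced by the average of $\Theta_J$ over all elements of $U_J(k)\theta$ with coordinates $\xi$.
For $\xi\in k^\Delta$, let $A(\xi)$ be the average of $\Theta$ over $\{g\in I^+\mid\xi^\natural(g)=\xi\}$.

\begin{prop}\label{prop:mult}
Let $\Theta$ be balanced.
\begin{enumerate}
\item If $\sum_\xi A(\xi)\bar\chi(\ell(\xi))=0$ for all $\chi$, then $\Theta(\bar f_u)=0$ for all $u$.
\item If $A(\xi)=\Kl_{u\ell(\xi)}$ whenever $\ell(\xi)\neq0$, then $\Theta(\bar f_u)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
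Put $\epsilon_i=1$ if $\chi^{n_i}=1$, and $\epsilon_i=0$ otherwise.
Passing from $\xi$ to $\xi^\natural$ only permutes the characters $\chi$.
So the assumption that $\Theta$ is balanced reads
\begin{equation}\label{eq:balanced}
\sum_{\xi\in k^\Delta}A(\xi)\prod_{i\in\Delta}\Bigl(\bar\chi^{n_i}(\xi_i)+\epsilon_i(q^{-1}-1)\Bigr)=\sum_{\xi\in k^\Delta}A(\xi)\bar\chi(\ell(\xi)).
\end{equation}
Let $g_i=\sum_{x\neq0}\bar\chi^{n_i}(x)\psi(x)$.
For both values of $\epsilon_i$, and for all $x\in k$, we have
\[
\sum_{a\in k^\times}\chi^{n_i}(a)\psi(-ax)=\frac{q}{g_i}\Bigl(\bar\chi^{n_i}(x)+\epsilon_i(q^{-1}-1)\Bigr).
\]
Together with \eqref{eq:balanced}, this gives
\[
\sum_{v\in k^\times}\chi(v)\Theta(\bar f_v)=\frac{1}{(q-1)^r\prod_i g_i}\sum_\xi A(\xi)\bar\chi(\ell(\xi)).
\]
Part (1) follows.
In case (2) we have $A(\xi)=\sum_{\ell(a)=u}\psi(\sum a_i\xi_i)$ for $\ell(\xi)\ne0$, so the last sum is $(q-1)^r\chi(u)\prod_ig_i$.
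We conclude by Fourier inversion on $k^\times$.
\end{proof}

\section{Twisted endoscopy}\label{sec:endo}

\subsection{Norms of affine generic elements}
Let $\mfm\subset\Z[\mfC]$ be the ideal of the point $\ch(1)$.

\begin{prop}\label{prop:norm}
There exists $R\in\mfm$, depending only on $\bfH$, such that for every basic datum and every $\delta\in I^+$ we have
\[
R(\N\delta)\equiv\varpi\,\ell(\xi^\natural(\delta))\bmod\mfp^2 .
\]
In case {\rm(B)} this may require changing the sign of the root vector for $\alpha_0$.
We make this choice from now on.
\end{prop}

\begin{proof}
We first treat the trivial datum and case (B).
Every $R\in\mfm$ vanishes on $\mcU\tau$.
Write $\delta=vg$ with $v\in\mcU(\mcO)$ and $g\equiv1+\varpi Y\bmod\varpi^2$.
Then $R(\N\delta)\equiv\varpi L_R(v,Y)$, where $L_R$ is a polynomial over $\Z$ which is linear in $Y$ and depends only on $R\bmod\mfm^2$.

Let $v_1\in\mcU(\Z)$ have all $\xi_i(v_1)=1$ for $i\geq1$.
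By Lemma \ref{lem:slice}, $R\mapsto L_R(v_1,\cdot)$ embeds $\mfm/\mfm^2$ as a direct summand of the dual of the Lie algebra.
Over $\Q$, its image is the annihilator of the tangent space to the class of $v_1\tau$.
The coefficient $Y_0$ of the lowest root vector annihilates this tangent space.
Hence $L_R(v_1,Y)=Y_0$ for a primitive $R\in\mfm/\mfm^2$.
Conjugating by $\mcT^\tau\mcU$ and using density, we obtain
\begin{equation}\label{eq:L}
L_R(v,Y)=Y_0\prod_{i\geq1}\xi_i(v)^{n_i}.
\end{equation}
This is the required congruence, except that $R$ might depend on the datum.

To identify $R$, we work over $\Q$ and restrict to $\mcG^\tau$.
Its maximal torus is $W^\tau$-equivariantly isogenous to that of $\bfH$, and it has the same lowest root space as $\mcG$.
The space $(\mfm/\mfm^2)\otimes\Q$ has a basis of basic invariants of $W^\tau$, evaluated on logarithms.
By Kostant's theorem, their differentials at a principal nilpotent element are independent and homogeneous for the principal grading.
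The one proportional to $Y_0$ comes from the invariant of highest degree.
So the line spanned by $R$ depends only on $\bfH$, and $R$ is determined up to sign.

We now treat case (A).
We regard the element $R$ just found as a virtual representation of $\bfH$ of dimension zero.
Write $\delta=vg$ with $v\in\mcU(\mcO)$ and $g\equiv1+\varpi_EY\bmod\mfp_E^2$.
In each constituent of $R$ we have $\delta=v+X$ with $X\equiv\varpi_EvY\bmod\mfp_E^2$.

Expand $\delta\,\theta(\delta)\cdots\theta^{d-1}(\delta)$ as a sum over the subsets $S\subset\Z/d$ of positions where a conjugate of $X$ is chosen.
Let $b_S$ be the trace of the corresponding term on $R$.
Then $b_\emptyset=0$ and $b_{S+1}=\theta(b_S)$.
If the stabilizer of $S$ has order $e$ and fixed field $E'$, then the orbit of $S$ contributes $\Tr_{E'/F}(b_S)$, and $b_S\in\mfp_{E'}^{|S|/e}$.

A ramified cyclic extension of degree $p$ has different exponent at least $2(p-1)$.
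Hence $\Tr_{E'/F}(\mfp_{E'}^2)\subset\mfp^2$.
So only the case where $S$ is a subgroup, of order $e$, can contribute.
As $\tr(M^e)=\tr(M)^e$ in characteristic $p$, we then have
\[
b_S\equiv N_{E/E'}(\varpi_E)\,L_R(v^{d/e},Y)^e\bmod\mfp_{E'}^2.
\]
If $e<d$, the right-hand side vanishes by \eqref{eq:L}, because $\xi_i(v^p)=0$ in $k$.
If $e=d$, it is $\varpi\,\ell(\xi(\delta))^d$.
\end{proof}

\subsection{Shintani descent}
Let $\breve P$ be $\breve I^+$ or a $\tau$-stable standard parahoric subgroup of $\mcG(L)$.
Let $\mathcal Z(\breve P)$ be the set of $\breve P$-conjugacy classes of homomorphic sections $z\colon\Lambda\to\breve P\rtimes\Lambda$.

\begin{lem}\label{lem:shintani}
Let $(\varphi,\theta)$ be a basis of $\Lambda$ with $\varphi$ of positive degree.
Attach to $\delta\in\breve P^\varphi$ the section with $z(\varphi)=\varphi$ and $z(\theta)=\delta\theta$.
This identifies the twisted classes in $\breve P^\varphi$ with $\mathcal Z(\breve P)$, compatibly with the reductive quotient.
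The image of the Haar probability measure does not depend on the basis.
For the bases that come from data, $\N\delta$ depends only on $z$, and so does $\xi^\natural(\delta)$ when $\breve P=\breve I^+$.
\end{lem}

\begin{proof}
The group $\breve P$ is a limit of connected perfect algebraic groups over $\bar k$ with $\Lambda$-action.
At each finite level, Lang's theorem gives the bijection.
The mass of a class is the inverse of the order of the centralizer of $z$, which does not involve the basis.

Write $z(\tau)=\delta_0\tau$.
In case (B), $\delta_0=\delta$.
In case (A) we have $\tau=\theta^f\varphi^{-b}$, where $f=[k_E:k]$ and $b$ is the degree of $\theta$.
So $\delta_0=\delta\,\theta(\delta)\cdots\theta^{f-1}(\delta)$.
Hence $\N\delta=\ch(z(\tau^d)\tau^{-d})$ and $\Tr_{k_E/k}\xi(\delta)=\xi(\delta_0)$.
\end{proof}

For $j\in d_0\Z$, the basis $(\Phi\tau^j,\tau)$ defines a basic datum, whose group we denote by $G^{(j)}$.
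All these groups have the same reductive quotients $M_J(k)$.
In case (A), $G^{(j)}$ is the group of points of $\bfH$ over an unramified twist of $E$.

\begin{lem}\label{lem:average}
Let $\Theta^{(j)}$ be class functions on $G^{(j)}\tau$ which satisfy \eqref{eq:relation} and define the same function on each $\mathcal Z(\breve P_J)$.
In case {\rm(B)}, suppose also that $\Theta^{(0)}$ factors through $\N$.
Then $\Theta^{(0)}$ is balanced.
\end{lem}

\begin{proof}
Let $x=x_J(\xi)$.
The elements of $U_J(k)\theta$ with coordinates $\xi$ are the rational points of the $U_J$-orbit of $x$.
Suppose that Lemma \ref{lem:pi0} applies.
Then these points form classes of equal size, indexed by $\pi_0(Z_{U_J}(x))$.
The class of $y\in Z_{U_J}(x)$ corresponds to the section with $z(\tau)=x$ and $z(\Phi)=y\Phi$.

The element $x$, regarded in $G^{(j)}$, corresponds to the section with $z(\tau)=x$ and $z(\Phi\tau^j)=\Phi\tau^j$.
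This is the section with $y=x^{-j}$.
So the average of $\Theta^{(j)}_J(x)$ over $j$ is the average of $\Theta_J^{(0)}$ that we want.

In the case excluded from Lemma \ref{lem:pi0}, $P_J=\mcG(\mcO)$.
By the smoothness in Lemma \ref{lem:slice}, the value of $\Theta^{(j)}_J=\Theta^{(0)}_J$ at any regular element is the average over the residue disc of $\ch(1)$ in $\mfC(\mcO)$.
So no averaging is needed.
We now average \eqref{eq:relation} over $j$.
\end{proof}

\subsection{Transfer of characters}
A virtual character is \emph{elliptic} if it is a combination of elliptic tempered (twisted) characters.
Supercuspidal characters are elliptic.
An elliptic virtual character is determined by its restriction to the elliptic set \cite[Section 7.3]{Wal}.
We use the following known results.

\begin{thm}[{\cite[Section 6]{Art}, \cite[I.4.17, XI.4]{MW}}]\label{thm:transfer}
\leavevmode
\begin{enumerate}
\item An elliptic virtual character of $H$ which is stable on the elliptic set is stable.
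\item The transfer to $H$ of a stable tempered virtual character of an endoscopic group $H'$ is a virtual character.
A test function on $H'$ which is annihilated by all stable tempered virtual characters has vanishing stable orbital integrals.
\item Let $S$ be a stable elliptic virtual character of $H$.
For every datum, $S\circ\N$ is an elliptic virtual character of $G\theta$, and $\lan S\circ\N,S\circ\N\ran=\lan S,S\ran$.
\end{enumerate}
\end{thm}

We explain the normalization in (3).
The group $\bfH$ belongs to the endoscopic datum with $s=1$, which has no outer automorphisms.
Its transfer factor is constant \cite[Section 5.3]{KS}, and so is the ratio of the Weyl discriminants.
Thus the transfer of $S$ is a multiple of $S\circ\N$, and \cite[I.4.17]{MW} gives the equality of norms up to a constant independent of $S$.
To find the constant, take the Steinberg character, which is $\pm1$ on the elliptic set.
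On both groups the function $1$ has elliptic norm one, since it is the orbital integral of a (twisted) Euler--Poincar\'e function whose integral is $1$ \cite{BLS}.

\section{Endoscopic lifting of simple supercuspidal representations}\label{sec:main}

\subsection{Stability}
In this subsection the datum is trivial.
For a torus $T$ over $F$, let $v_T\colon T(F)\to X_*(T)_\Gamma$ be the map induced by the Kottwitz homomorphism \cite[Section 7]{Kot2}.
Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices.

\begin{lem}\label{lem:newton}
Let $j$ be prime to $|W|$, and let $\gamma\in Ic^jI$ be strongly regular, with centralizer $T$.
Then the image of $X_*(T)_\Gamma$ in $X_*(T_\ad)_\Gamma$ is infinite cyclic, and the image of $v_T(\gamma)$ is $j$ times a generator.
\end{lem}

\begin{proof}
Write $c(x)=\mu+wx$ on the apartment, so that $\mu=-\alpha_0^\vee$.
Let $\nu=\lim c^n(0)/n$.
It is nonzero by Lemma \ref{lem:lambda}.
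Let $M$ be its centralizer, so that $w\in W_M$ and $(w-1)P^\vee\subset Q_M^\vee$.

For $x\in P^\vee$ we have $c(x)-x=-\sum b_i\alpha_i^\vee$, where $b_i=\alpha_i(s_{i+1}\cdots s_rx)\in\Z$.
The numbers $b_1,\dots,b_r$ can be prescribed arbitrarily.
Hence $Q^\vee=\Z\mu+(w-1)P^\vee$.
It follows that $Q^\vee/Q^\vee_M$ is infinite cyclic and generated by $\mu$, and that $w$ fixes no nonzero vector of $Q_M^\vee$.

The number of walls of $M$ which separate the base alcove from its image under $c^n$ is bounded.
The number of other separating walls is subadditive in $n$.
By Lemma \ref{lem:lambda}, no wall of $M$ separates the alcove from its image under $c$.
So $c$ preserves an alcove of $M_\ad$ and has only one fixed point in it.
It therefore permutes the vertices of each simplicial factor transitively.
Thus $M_\ad=\prod\mathrm{PGL}_{m_l}$, and $\mu$ maps to a generator of each $\Z/m_l$.

Since $\gamma^n\in Ic^{jn}I$ for all $n\geq1$, the valuations of the eigenvalues of $\gamma$ are given by $\pm j\nu$, the sign being a matter of convention.
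After conjugation we may assume that $T\subset M$ and that $v_T(\gamma)$ maps to $\pm j\mu$ in $Q^\vee/Q_M^\vee$.
The image of $\gamma$ in $\mathrm{PGL}_{m_l}(F)$ then has determinant of valuation prime to $m_l$.
So $\Gamma$ permutes its eigenvalues transitively.
As $P^\vee$ surjects onto the coweight lattice of $M_\ad$, we get $X_*(T_\ad)_\Gamma=P^\vee/Q_M^\vee$.
The image of $X_*(T)_\Gamma$ is $Q^\vee/Q_M^\vee$.
\end{proof}

\begin{prop}\label{prop:stable}
The virtual character $\Theta_u^{\bfH}$ is stable.
\end{prop}

\begin{proof}
Let $\gamma$ be strongly regular, elliptic and topologically unipotent, with centralizer $T$.
Let $\kappa$ be a nontrivial character of $H^1(F,T)=X_*(T)_\Gamma$.
By Lemma \ref{lem:char} (1) and Theorem \ref{thm:transfer} (1), it suffices to show that the $\kappa$-orbital integral $O^\kappa_\gamma(\bar f_u)$ vanishes.

The normalizer of $I$ in $\bfH_\ad(F)$ permutes and rescales the $\xi_i$, and it preserves $\ell\circ\xi$ by Proposition \ref{prop:norm}.
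So it fixes $f_u$, and the orbital integrals of $\bar f_u$ are invariant under $\bfH_\ad(F)$.
We may therefore assume that $\kappa$ is trivial on the image of $H^1(F,Z_{\bfH})$.

Let $\Omega$ be a small compact open neighborhood of $\gamma$ in $T(F)$.
Put $\Theta(g)=\kappa(\inv(t,g))$ if $g$ is stably conjugate to some $t\in\Omega$, and $\Theta(g)=0$ otherwise.
Then $\Theta(f)$ is the integral of $O_t^\kappa(f)$ over $\Omega$ against a positive measure.
We have to show that $\Theta(\bar f_u)=0$.

Lemma \ref{lem:shintani}, applied to the bases $(\Phi,\tau)$ and $(\Phi\tau,\tau)$, gives a measure-preserving permutation $g\mapsto g^\flat$ of the classes in $I^+$ and in each $P_J$.
Explicitly, $g^\flat=ygy^{-1}$, where $y^{-1}\Phi(y)=g$.
So $g^\flat$ is stably conjugate to $g$, and the invariant of this pair is the image of $g$ under the Kottwitz map of its centralizer.
Thus $\Theta(g^\flat)=\zeta^{\pm1}\Theta(g)$, where $\zeta=\kappa(v_T(\gamma))$.
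Since $\xi(g^\flat)=\xi(g)$, we are done if $\zeta\neq1$.

Suppose that $\zeta=1$.
We claim that $\Theta(tZ)=0$ for all $t\in\mcT(k)$.
Let $(H',s)$ be the endoscopic datum attached to $(T,\kappa)$.
Through the Kottwitz homomorphism, $s$ defines a character $\eta$ of $H'(F)$ of finite order.
Let $S$ be a stable tempered virtual character of $H'(F)$.
Then $S_0=S\cdot1_{\ker\eta}$ is another one, being an average of twists of $S$.
Let $\Theta'$ be its transfer to $H$.

Let $m$ be a common multiple of $|W|$ and the order of $s$.
Suppose that $\gamma'\in H'(F)$ is related to a strongly regular $\gamma_1\in Ic^jI$ with $j\equiv1\bmod m$, and let $T_1$ be the centralizer of $\gamma_1$.
Then $s$ defines a nontrivial character $\kappa_1$ of $X_*(T_1)_\Gamma$, and $\eta(\gamma')=\kappa_1(v_{T_1}(\gamma_1))$.
The restriction of $\kappa_1$ to $H^1(F,Z_{\bfH})$ depends only on the endoscopic datum, so it is trivial.
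Hence $\kappa_1$ factors through the image of $X_*(T_1)_\Gamma$ in $X_*(T_{1,\ad})_\Gamma$.
Lemma \ref{lem:newton} now gives $\eta(\gamma')\neq1$.

Thus $\Theta'$ vanishes on all these double cosets, and $\Theta'(tZ)=0$ by Lemma \ref{lem:inverse}.
Let $f'$ be a transfer of $tZ$ to $H'(F)$.
We have shown that $S(f'\cdot1_{\ker\eta})=0$ for every $S$.
By Theorem \ref{thm:transfer} (2), the stable orbital integrals of $f'$ vanish on $\ker\eta$.
Since $\zeta=1$, this means that the $\kappa$-orbital integrals of $tZ$ vanish on $\Omega$, which proves the claim.

By Proposition \ref{prop:relation} and Lemma \ref{lem:average}, with $\Theta^{(j)}=\Theta$ for all $j$, the function $\Theta$ is balanced.
It remains to check the hypothesis of Proposition \ref{prop:mult} (1).
Let $h=\bar\chi(\ell\circ\xi)\cdot1_{I^+}$.
Every topologically unipotent $g\in H$ is conjugate into $I^+$.
By Lemma \ref{lem:char} (3) and Proposition \ref{prop:norm}, the orbital integral of $h$ at such an elliptic $g$ is $\vol(I)\bar\chi(R(g)/\varpi)$.
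This depends only on the stable class of $g$.
Hence $\Theta(h)=0$, as required.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Assume \eqref{eq:star}.
For every datum $(\bfG,\theta)$ and every $u\in k^\times$, we have $\Theta_u^{\bfG}=\Theta_u^{\bfH}\circ\N$ on the strongly regular set.
\end{thm}

\begin{proof}
Put $\Theta=\Theta_u^{\bfH}\circ\N$.
By Proposition \ref{prop:stable}, Theorem \ref{thm:transfer} (3) and Lemma \ref{lem:char}, this is an elliptic virtual character of norm one, supported on topologically unipotent elements.
We claim that $\Theta(\bar f_u)=1$.

The number $\Theta(\bar f_u)$ is the average over $I^+$ of a function of $\N\delta$ and $\xi^\natural(\delta)$.
By Lemma \ref{lem:shintani}, it does not change if we replace $(\varphi,\theta)$ by $(\Phi,\tau)$.
So we may assume that the datum is basic.

Let $\Theta^{(j)}=\Theta_u^{\bfH}\circ\N$ on $G^{(j)}$.
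Each of these is a virtual character supported on topologically unipotent elements.
It satisfies \eqref{eq:relation} by Lemma \ref{lem:inverse} and Proposition \ref{prop:relation}.
By Lemmas \ref{lem:shintani} and \ref{lem:average}, $\Theta$ is balanced.

Let $\delta\in I^+$ be strongly regular with $\ell(\xi^\natural(\delta))\neq0$.
Choose $\gamma\in H$ with $\ch(\gamma)=\N\delta$.
It is topologically unipotent, so we may take it in $I_H^+$.
Proposition \ref{prop:norm} gives $\ell(\xi(\gamma))=\ell(\xi^\natural(\delta))$.
Hence $\Theta(\delta)=\Kl_{u\ell(\xi^\natural(\delta))}$ by Lemma \ref{lem:char} (3).
The claim now follows from Proposition \ref{prop:mult} (2).

We return to a general datum.
By the claim and Lemma \ref{lem:char} (2),
\[
\lan\Theta-\Theta_u^{\bfG},\Theta-\Theta_u^{\bfG}\ran=1-2+1=0.
\]
Since $\Theta-\Theta^{\bfG}_u$ is an elliptic virtual character, it vanishes everywhere.
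\end{proof}

We finally restate the result for individual packets.

\begin{cor}\label{cor:main}
Assume \eqref{eq:star}.
\begin{enumerate}
\item The character $S\Theta_{u,\omega}$ is stable.
For every datum, $S\Theta_{u,\omega}\circ\N$ is a combination of twisted characters of simple supercuspidal representations of $G$.
\item In case {\rm(A)} with $E/F$ totally ramified, we have
\[
S\Theta_{u,\omega}\circ\N=\sum_\Pi\Theta_{\Pi,\theta},
\]
where $\Pi$ runs over the classes of the representations $\pi_{a,\omega^d}$ of $\bfH(E)$ with $\ell(a)=u$.
\item Let $\bfH$ be of type $G_2$, $F_4$ or $E_8$, so that its packets are singletons $\{\pi_u\}$.
For every datum, $\Theta_{\pi_u}\circ\N$ is the twisted character of the irreducible representation $\pi_{a,1}$ of $G$, for any $a$ with $\ell(a)=u$.
\end{enumerate}
\end{cor}

\begin{proof}
Stability follows from \eqref{eq:packet} and Proposition \ref{prop:stable}.
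Let $z\in Z'_H$.
By Lang's theorem there is $t\in I/I^+$ with norm $z$, and the image of $t$ in the adjoint torus has the form $g\theta(g)^{-1}$ with $g$ rational.
We lift $t$ and $g$ to elements of order prime to $p$.
Then $\iota_z(\delta)=\Ad(g)(\delta)\,t$ is an automorphism of the twisted space which multiplies norms by $z$.
It permutes the twisted characters of simple supercuspidal representations, up to scalars.
By \eqref{eq:packet} and Theorem \ref{thm:main},
\[
S\Theta_{u,\omega}\circ\N=\sum_{z\in Z'_H}\omega(z)\,\Theta_u^{\bfG}\circ\iota_z^{-1}.
\]
This proves (1).

In (2), we have $Z'_G=Z'_H$, and the norm on this group is the bijection $z\mapsto z^d$.
So we may take for $\iota_z$ the translation by $z^{1/d}$.
The last sum is then the part of $|Z'_H|\,\Theta_u^{\bfG}$ with central character $\omega^d$, which is the stated sum.

In (3), $\theta$ has no nontrivial fixed point in the center of $\mcG$.
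So $\mcT^\tau(k)$ acts simply transitively on the $a$ with $\ell(a)=u$, and the only $\theta$-stable $\omega$ is the trivial one.
Hence $\Theta_u^{\bfG}=\Theta_{\pi_{a,1},\theta}$.
\end{proof}

\begin{rem}
The hypothesis \eqref{eq:star} enters only through Lemma \ref{lem:pi0}.
For $p=2$ and types $B$, $C$, $D$, a quotient $M_J$ can have two factors for which $p$ is bad.
Shintani descent then does not reach all rational classes of regular elements, and we do not know how to complete the argument.
The condition on $E/F$ in (A), on the other hand, is necessary.
If the ramification index is not a power of $p$, then inertia multiplies the invariant $\ell(a)$ by a nontrivial root of unity, and no simple supercuspidal representation of $\bfH(E)$ is Galois stable.
\end{rem}

\begin{thebibliography}{AHKO}
\bibitem[AHKO]{AHKO} M.~Adrian, G.~Henniart, E.~Kaplan and M.~Oi, \emph{Simple supercuspidal $L$-packets of split special orthogonal groups over dyadic fields}, preprint (2023).
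\bibitem[Art]{Art} J.~Arthur, \emph{On local character relations}, Selecta Math. (N.S.) 2 (1996).
\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.
\bibitem[BLS]{BLS} A.~Borel, J.-P.~Labesse and J.~Schwermer, \emph{On the cuspidal cohomology of $S$-arithmetic subgroups of reductive groups over number fields}, Compositio Math. 102 (1996).
\bibitem[FKS]{FKS} J.~Fintzen, T.~Kaletha and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. 172 (2023).
\bibitem[GR]{GR} B.~Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. 154 (2010).
\bibitem[HL]{HL} X.~He and G.~Lusztig, \emph{A generalization of Steinberg's cross-section}, J. Amer. Math. Soc. 25 (2012).
\bibitem[HeLe]{HeLe} G.~Henniart and B.~Lemaire, \emph{Repr\'esentations des espaces tordus sur un groupe r\'eductif connexe $p$-adique}, Ast\'erisque 386 (2017).
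\bibitem[HO]{HO} G.~Henniart and M.~Oi, \emph{Simple supercuspidal $L$-packets of symplectic groups over dyadic fields}, arXiv:2207.12985.
\bibitem[Kal]{Kal} T.~Kaletha, \emph{Simple wild $L$-packets}, J. Inst. Math. Jussieu 12 (2013).
\bibitem[Kot1]{Kot1} R.~Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. 60 (1986).
\bibitem[Kot2]{Kot2} R.~Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997).
\bibitem[KS]{KS} R.~Kottwitz and D.~Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque 255 (1999).
\bibitem[LLS]{LLS} R.~Lawther, M.~Liebeck and G.~Seitz, \emph{Outer unipotent classes in automorphism groups of simple algebraic groups}, Proc. London Math. Soc. 109 (2014).
\bibitem[Lou]{Lou} B.~Lou, \emph{The centralizer of a regular unipotent element in a semisimple algebraic group}, Bull. Amer. Math. Soc. 74 (1968).
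\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, 2016.
\bibitem[Oi1]{Oi1} M.~Oi, \emph{Endoscopic lifting of simple supercuspidal representations of unramified $\mathrm{U}_N$ to $\GL_N$}, preprint (2016).
\bibitem[Oi2]{Oi2} M.~Oi, \emph{Simple supercuspidal $L$-packets of quasi-split classical groups}, arXiv:1805.01400.
\bibitem[Oi3]{Oi3} M.~Oi, \emph{Twisted endoscopic character relation for toral supercuspidal $L$-packets of classical groups}, arXiv:2603.15113.
\bibitem[RY]{RY} M.~Reeder and J.-K.~Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Spa]{Spa} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, 1982.
\bibitem[Spe]{Spe} D.~Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009).
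\bibitem[Spr1]{Spr1} T.~A.~Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES 30 (1966).
\bibitem[Spr2]{Spr2} T.~A.~Springer, \emph{Twisted conjugacy in simply connected groups}, Transform. Groups 11 (2006).
\bibitem[St]{St} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
\bibitem[Tam]{Tam} G.~K.-F.~Tam, \emph{Endoscopic liftings and parameters of epipelagic representations for classical groups}, arXiv:2609.28189.
\bibitem[Wal]{Wal} J.-L.~Waldspurger, \emph{La formule des traces locale tordue}, Mem. Amer. Math. Soc. 251 (2018).
\end{thebibliography}

\end{document}
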